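\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert#1\rVert}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Short proofs for directed fractal percolation]{A short proof of polynomial sublinearity for directed fractal percolation}
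\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Mandelbrot's fractal percolation, dyadic cubes of all sizes are kept independently with probability $p<1$, and a site is open when all the cubes containing it are kept. Open sites may form long connections, but directed paths cannot follow them. Ganguly, Ginsburg and Jing recently quantified this in the plane: with high probability, a directed path of length $N$ collects at most $Ne^{-c\log N/\log\log N}$ open sites. We give a short, self-contained proof of the stronger bound $N^{1-\e}$ that they predicted, in every dimension and with an exponential tail. The proof divides the passage time of a path by a strictly concave function of its velocity, after which the maximum over paths obeys a one-line recursion. We also shorten the proof of their second theorem, that unrectifiable directed percolation occurs in high dimensions.
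\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{s:intro}

Last passage percolation asks how much of a random environment a directed path can collect. When the environment fluctuates on every length scale, as the planar Gaussian free field does, the answer can differ greatly from the one for independent weights \cite{GGN}. A natural test case is fractal percolation \cite{Man74}, in which each scale simply cuts holes out of space. Ganguly, Ginsburg and Jing \cite{GGJ26} proved two theorems about directed paths in this setting. Our main purpose is to give a much simpler proof of the first, an upper bound on the last passage time. We also simplify the proof of the second. We begin with the model.

\subsection{The fractal percolation model}

Fix $d\ge2$ and $p\in(0,1)$. For $k\ge0$, the \emph{boxes of level $k$} are the members of
\[
 \Lambda_k:=\{x+[0,2^{-k})^d : x\in2^{-k}\Z^d\}.
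\]
Declare the boxes of levels $k\ge1$ \emph{retained} with probability $p$, all independently. Write $A^{(k)}$ for the union of the retained boxes of level $k$, and set
\[
 A_0:=\R^d,\qquad A_n:=A^{(1)}\cap\dots\cap A^{(n)}.
\]

\subsection{Connectivity and tortuosity}

Chayes, Chayes and Durrett \cite{CCD88} showed that for $p$ close to $1$ the planar limit set, formed with closed boxes, crosses the unit square with positive probability. Such crossings are far from straight. They are never directed \cite{Cha95}, and their box dimension exceeds one \cite{Cha96,Orz98}. Aizenman and Burchard \cite{AB99} gave a general criterion for random curves to have dimension above one, and Ding and Zhang \cite{DZ19} obtained a related result for the Gaussian free field. In every dimension, Buczolich, J\"arvenp\"a\"a, J\"arvenp\"a\"a, Keleti and P\"oyht\"ari \cite{BJJ21} proved that almost surely the limit set meets each Lipschitz curve in a set of length zero; see also the survey \cite{Buc26}. Last passage percolation measures the rate of this phenomenon at finite depth.

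\subsection{Last passage percolation}

\begin{definition}[Last passage time]
A path in $2^{-n}\Z^d$ is \emph{directed} if its steps belong to $\{2^{-n}\ee_1,\dots,2^{-n}\ee_d\}$. The \emph{last passage time} $L_n$ is the largest number of vertices in $A_n$ on a directed path in $2^{-n}\Z^d\cap[0,1)^d$.
\end{definition}

For $d=2$, identifying a box with its lower corner gives the corner-to-corner passage time of \cite[Section 2]{GGJ26}. The following is the first main result of that paper.

\begin{theorem}[{\cite[Theorem 1.7]{GGJ26}}]\label{t:ggj}
Let $d=2$ and $p\in(0,1)$. There are $c=c(p)>0$ and a universal $c'>0$ such that, for all sufficiently large $n$,
\begin{equation}\label{e:ggj}
 \P\bigl(L_n\ge2^ne^{-cn/\log n}\bigr)\le e^{-c'n^{10}}.
\end{equation}
\end{theorem}

Its authors expected that further technical work would remove both the factor $\log n$ and the restriction to the plane \cite[Remarks 1.8, 1.9 and 3.5]{GGJ26}. Our argument gives both improvements directly.

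\begin{theorem}\label{t:main}
For every $d\ge2$ and $p\in(0,1)$ there is $\e=\e(p,d)>0$ such that, for all $n\ge1$ and $\lambda\ge0$,
\[
 \P\bigl(L_n\ge\lambda\,2^{(1-\e)n}\bigr)\le e^4\,2^{-\lambda/(2d)}.
\]
\end{theorem}

\begin{remark}[Recovering Theorem \ref{t:ggj}]
Take $\lambda=2^{\e n}e^{-n/\log n}$, which exceeds $2^{\e n/2}$ for large $n$. This gives \eqref{e:ggj} with $c=c'=1$ for all $n\ge n_0(p)$.

In \cite{GGJ26} the bound is stated for all $n\ge1$, while the proof takes $n$ large. With a universal $c'$ this restriction is necessary: for fixed $n\ge2$ the left side of \eqref{e:ggj} tends to $1$ as $p\to1$, whatever $c(p)>0$ is. If $c'$ may depend on $p$, we obtain \eqref{e:ggj} for every $n\ge2$, because $\P(L_n=0)\ge(1-p)^4$.
\end{remark}

\begin{remark}[Closed boxes]
The introduction of \cite{GGJ26} counts the closed boxes of level $n$ that are contained in the fractal and touched by a directed path from $(0,0)$ to $(1,1)$. The lower corner of such a box lies in $A_n$ and on one of four translates of the path, all contained in $[-1,2)^2$. The count is therefore at most four times a sum of nine copies of $L_n$, and Theorem \ref{t:main} implies \eqref{e:ggj} for this convention too.
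\end{remark}

\subsection{Unrectifiable directed percolation}

The second result of \cite{GGJ26} says that directed paths can percolate when time is subdivided faster than space. For $k\ge0$ and $(x,t)\in\Z^d\times\Z$, retain the boxes
\[
 B_k(x,t):=8^{-k}\bigl(x+[0,1]^d\bigr)\times10^{-k}[t,t+1]\subset\R^{d+1}
\]
independently with probability $p$. Let $\wt A_n$ be the set of points that lie in a retained box of level $k$ for each $0\le k\le n$. The directed paths of this model are the \emph{level-$n$ lifts} of nearest-neighbor walks $X$ on $\Z^d$, that is, the polygonal lines through the points $(8^{-n}X(t),10^{-n}t)$.

Let $\theta(n,M,p,d)$ be the probability that $\wt A_n$ contains a level-$n$ lift meeting the $\ell^1$-spheres of radii $1$ and $M$ about the origin. Let $\wt p_c(d)$ be the infimum of those $p$ for which $\inf_{n,M\ge1}\theta(n,M,p,d)>0$. We prove \cite[Theorem 1.12]{GGJ26} in the following form.

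\begin{theorem}\label{t:8x10}
For each $p\in(0,1)$ and all sufficiently large $d$, we have $\theta(n,M,p,d)\ge p^8/2$ for all $n,M\ge1$. In particular, $\wt p_c(d)\to0$ as $d\to\infty$.
\end{theorem}

\subsection{Ideas of the proofs}

The proof of Theorem \ref{t:ggj} in \cite{GGJ26} extends the theorem of \cite{Cha95} to a dependent model, renormalizes it to Bernoulli last passage percolation, and then follows the fragments of a path through order $n/\log n$ scales. We need none of these steps, and we use no earlier result on percolation.

\medskip
\noindent\textbf{Bends or holes.}
Give a path with average velocity $v$ the weight $2-\norm v_2^2$, and cut it into $b$ equal pieces, where $b$ is a large constant. If the path bends, the average weight of its pieces is smaller than its own, by strict concavity. If it does not bend, it follows one of polynomially many (in $b$) line segments. Outside an event of probability exponentially small in $b$, it then loses a whole piece to a hole. In both cases a fixed fraction of the weight disappears.

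These ingredients have precedents. The alternative between bent and straight paths appears in \cite{Orz98,AB99,DZ19,BJJ21}. Our Lemma \ref{l:holes} is a simple version of the union bound over discretized lines in \cite[Section 4]{BJJ21}. The concavity step is the orthogonality that underlies square-function estimates for rectifiable curves, as in \cite{Jon90}, and storing it in a concave weight is the usual Bellman function device \cite{NTV01}.

\medskip
\noindent\textbf{A single recursion.}
What we add is the normalized passage time $Z_n$, the largest ratio of open fraction to weight. It satisfies $Z_n\le\rho\max_BZ^B_{n-\ell}$, where $b=2^\ell$ and the maximum is over $(2b)^d$ copies of $Z_{n-\ell}$. The factor $\rho\le1$ is independent of the copies and equals $1$ with probability much less than $(2b)^{-d}$. A high moment of $Z_n$ therefore decays geometrically. Summing over independent boxes then gives the tail bound.

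\medskip
\noindent\textbf{Unrectifiable paths.}
For Theorem \ref{t:8x10} we keep the strategy of \cite{GGJ26}, which is to lift the paths of Ding, Gwynne and Zhuang \cite{DGZ} and run their second moment argument. For ordinary oriented percolation that argument goes back to Kesten; see \cite{CD83}. The simplification is that, once time is a coordinate, the spatial walk need not avoid itself. One refinement rule with independent labels then suffices, and two walks need only be compared at equal times.

\subsection{Organization of the paper}

Section \ref{s:prelim} contains two lemmas on directed paths, and Section \ref{s:upper} deduces Theorem \ref{t:main} from them. Section \ref{s:8x10}, which can be read on its own, proves Theorem \ref{t:8x10}.

\section{Directed paths and an a priori estimate}\label{s:prelim}

\subsection{Notation}

Let $F$ be a function of the configuration and let $B\in\Lambda_k$. Discard the levels up to $k$, and apply to all of $\R^d$ the homothety taking $B$ to $[0,1)^d$. We write $F^B$ for the value of $F$ in the resulting configuration. It has the law of $F$ and is independent of the levels up to $k$.

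Let $\Pi_n$ be the finite set of directed paths in $2^{-n}\Z^d$ that start in $[0,1)^d$ and take exactly $2^n$ steps. We list the vertices of $\pi\in\Pi_n$ as $\pi(t)$ for $t\in2^{-n}\Z\cap[0,1]$. They all lie in $[0,2)^d$.

\subsection{Velocities and weights}

The \emph{velocity} and \emph{weight} of $\pi\in\Pi_n$ are
\[
 v:=\pi(1)-\pi(0),\qquad w(\pi):=2-\norm v_2^2 .
\]
Let $b=2^\ell\ge2d$, where the integer $\ell$ will be chosen in Section \ref{s:allscales}. For $n\ge\ell$ and $0\le i<b$, the \emph{$i$th piece} of $\pi$ consists of its vertices at times in $[\frac ib,\frac{i+1}b]$. Put
\[
 v_i:=b\bigl(\pi(\tfrac{i+1}b)-\pi(\tfrac ib)\bigr),\qquad
 w_i:=2-\norm{v_i}_2^2,\qquad
 \sigma:=\Bigl(\frac1b\sum_{i=0}^{b-1}\norm{v_i-v}_2^2\Bigr)^{1/2}.
\]
Each velocity has nonnegative entries with sum $1$, so each weight lies in $[1,2]$. We call $\pi$ \emph{straight} if $\sigma\le1/b$.

\begin{lemma}\label{l:geometry}
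For $n\ge\ell$ and $\pi\in\Pi_n$,
\begin{equation}\label{e:variance}
 \frac1b\sum_{i=0}^{b-1}w_i=w(\pi)-\sigma^2 .
\end{equation}
If $\pi$ is straight, its $i$th piece lies within $\ell^\infty$-distance $2/b$ of $\pi(0)+\frac ibv$.
\end{lemma}

\begin{proof}
The average of the $v_i$ is $v$, so $\sigma^2=\frac1b\sum_i\norm{v_i}_2^2-\norm v_2^2$. This is \eqref{e:variance}. Next,
\[
 \pi(\tfrac ib)-\pi(0)-\tfrac ibv=\frac1b\sum_{j<i}(v_j-v)
\]
has Euclidean norm at most $\sigma$ by Cauchy--Schwarz, and the $i$th piece stays within $1/b$ of $\pi(\frac ib)$.
\end{proof}

\subsection{Straight paths meet holes}

Let $\cG$ be the event that every straight path in $\bigcup_{n\ge\ell}\Pi_n$ has a piece disjoint from $A^{(\ell)}$. It is determined by finitely many boxes of level $\ell$.

\begin{lemma}\label{l:holes}
There is $c=c(p,d)>0$ such that $\P(\cG^c)\le(2b)^{2d}e^{-cb}$.
\end{lemma}

\begin{proof}
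Let $\pi$ be straight, and round $\pi(0)$ and $\pi(1)$ down to points $x,y\in b^{-1}\Z^d\cap[0,2)^d$. Since $\norm v_\infty\ge1/d$, we have $\norm{y-x}_\infty\ge\frac1d-\frac1b\ge\frac1{2d}$. By Lemma \ref{l:geometry}, the $i$th piece lies in the cube
\[
 C_i:=x+\tfrac ib(y-x)+\bigl[-\tfrac3b,\tfrac3b\bigr]^d .
\]
So if $\cG$ fails, then for one of at most $(2b)^{2d}$ such pairs $(x,y)$, all of $C_0,\dots,C_{b-1}$ meet $A^{(\ell)}$.

Fix a pair. Each $C_i$ meets $7^d$ boxes of level $\ell$, so it misses $A^{(\ell)}$ with probability $(1-p)^{7^d}$. Keep only the indices $i$ divisible by $14d$, of which there are at least $b/(14d)$. The centers of these cubes are at $\ell^\infty$-distance at least $7/b$ from one another, so no box of level $\ell$ meets two of them. By independence, they all meet $A^{(\ell)}$ with probability at most $\bigl(1-(1-p)^{7^d}\bigr)^{b/(14d)}$. A union bound finishes the proof.
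\end{proof}

\section{Polynomial upper bound for the last passage time}\label{s:upper}

For $n\ge0$ and $\pi\in\Pi_n$, let $T_n(\pi)$ be the number of times $t\in2^{-n}\Z\cap[0,1)$ with $\pi(t)\in A_n$. Define the \emph{normalized passage time}
\[
 Z_n:=\max_{\pi\in\Pi_n}\frac{T_n(\pi)}{2^n\,w(\pi)}\in[0,1].
\]

\subsection{Analysis of one scale}

\begin{proposition}\label{p:recursion}
Let $\rho:=1-\frac1{2b^2}\mathbf 1_{\cG}$. For every $n\ge\ell$,
\[
 Z_n\le\rho\,\max_BZ^B_{n-\ell},
\]
where $B$ ranges over the $(2b)^d$ boxes of level $\ell$ in $[0,2)^d$.
\end{proposition}

\begin{proof}
Fix $\pi\in\Pi_n$, and let $I$ be the set of indices of the pieces that meet $A^{(\ell)}$. Only these pieces contribute to $T_n(\pi)$. If the $i$th piece starts in $B\in\Lambda_\ell$, the homothety taking $B$ to $[0,1)^d$ turns it into a path in $\Pi_{n-\ell}$ of weight $w_i$. Not counting its last vertex, it therefore has at most $2^{n-\ell}w_iZ^B_{n-\ell}$ vertices in $A_n$. Hence
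\[
 \frac{T_n(\pi)}{2^n}\le\Bigl(\frac1b\sum_{i\in I}w_i\Bigr)\max_BZ^B_{n-\ell}.
\]
By \eqref{e:variance},
\[
 \frac1b\sum_{i\in I}w_i=w(\pi)-\Bigl(\sigma^2+\frac1b\sum_{i\notin I}w_i\Bigr).
\]
The subtracted term is always nonnegative. On $\cG$, either $\sigma>1/b$ or some index is missing from $I$. In both cases the subtracted term is at least $b^{-2}\ge w(\pi)/(2b^2)$. Thus $\frac1b\sum_{i\in I}w_i\le\rho\,w(\pi)$, as required.
\end{proof}

\subsection{Analysis of all scales}\label{s:allscales}

\begin{proposition}\label{p:mean}
There is $\delta=\delta(p,d)>0$ such that $\E Z_n\le2^{1-\delta n}$ for all $n\ge0$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:holes}, we can fix $\ell$ with $(2b)^d\,\P(\cG^c)\le\frac14$. Then fix $q\ge1$ with $(2b)^d(1-\frac1{2b^2})^q\le\frac14$. Together these give $(2b)^d\,\E\rho^q\le\frac12$. Since $\rho$ depends only on level $\ell$, it is independent of each $Z^B_{n-\ell}$. So for $n\ge\ell$, Proposition \ref{p:recursion} gives
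\[
 \E Z_n^q\le\sum_B\E\bigl[\rho^q\,(Z^B_{n-\ell})^q\bigr]
 =(2b)^d\,\E\rho^q\;\E Z_{n-\ell}^q\le\tfrac12\,\E Z_{n-\ell}^q .
\]
By induction $\E Z_n^q\le2^{-\lfloor n/\ell\rfloor}$, and Jensen's inequality gives the claim with $\delta=1/(q\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
A directed path in $2^{-n}\Z^d\cap[0,1)^d$ has at most $d2^n$ vertices. Split it into at most $d$ runs of at most $2^n$ consecutive vertices, and prolong each run to a path in $\Pi_n$. Since weights are at most $2$, this shows that $L_n\le d2^{n+1}Z_n$. By Proposition \ref{p:mean},
\[
 U_n:=\frac{L_n}{d2^n}\quad\text{satisfies}\quad 0\le U_n\le1\quad\text{and}\quad\E U_n\le4\cdot2^{-\delta n}.
\]

Set $\e:=\delta/(d+\delta)$ and $m:=\lfloor\e n\rfloor$, so that $dm\le\delta(n-m)$. Let $B$ range over the $2^{dm}$ boxes of level $m$ in $[0,1)^d$, and put $S:=\sum_BU^B_{n-m}$. The part of a directed path inside a box is again a directed path, so
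\[
 L_n\le\sum_BL^B_{n-m}=d2^{n-m}S\le2d\,2^{(1-\e)n}S .
\]
The terms of $S$ are independent, because $U^B_{n-m}$ depends only on boxes inside $B$. Using $2^u\le1+u$ for $u\in[0,1]$, we get
\[
 \E\,2^S\le(1+\E U_{n-m})^{2^{dm}}\le\exp\bigl(4\cdot2^{dm-\delta(n-m)}\bigr)\le e^4 .
\]
By Markov's inequality,
\[
 \P\bigl(L_n\ge\lambda\,2^{(1-\e)n}\bigr)\le\P\bigl(S\ge\tfrac\lambda{2d}\bigr)\le e^4\,2^{-\lambda/(2d)}.\qedhere
\]
\end{proof}

\section{Unrectifiable directed percolation}\label{s:8x10}

We now prove Theorem \ref{t:8x10}. Fix $n,M\ge1$, and assume without loss of generality that $M$ is an integer and $d\ge4$. Put $D:=4\lfloor d/4\rfloor$ and $a:=p^{-2}$.

\subsection{Constructing walks in \texorpdfstring{$\Z^d$}{Zd}}

Let $J_k(t)$, for integers $k,t\ge0$, be independent \emph{labels}, uniform on $\{\ee_1,\dots,\ee_D\}$ and independent of the boxes. We write $\bfP$ and $\bfE$ for probability and expectation over labels.

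\begin{definition}[The walks $X_k$]
Let $X_0(t):=\sum_{s<t}J_0(s)$. Given the nearest-neighbor walk $X_k$, set
\[
 X_{k+1}(10t):=8X_k(t)+J_{k+1}(t).
\]
Between times $10t$ and $10t+10$, the walk $X_{k+1}$ takes the step $X_k(t+1)-X_k(t)$ eight times, then the step $J_{k+1}(t+1)$, and then the step $-J_{k+1}(t)$. We call this ten-step walk the \emph{refinement} of the edge $E_k(t):=\{X_k(t),X_k(t+1)\}$.
\end{definition}

This ten-step pattern is one of those in \cite[Lemma 4.1]{GGJ26}, which follows \cite{DGZ}. Here we use it for every edge and place no restriction on the labels.

\begin{lemma}\label{l:nested}
Every vertex $z$ of the refinement of $E_k(t)$ satisfies $\lfloor z/8\rfloor\in E_k(t)$, where the floor is taken coordinatewise.
\end{lemma}

\begin{proof}
Write $x=X_k(t)$ and $y=X_k(t+1)=x\pm\ee_i$. For the first nine vertices, the $i$th coordinate of $z-8x$ lies in $[0,9]$ if the sign is $+$, and in $[-8,1]$ if it is $-$. The other coordinates are $0$ or $1$. For the last two vertices, $z-8y\in\{0,1,2\}^d$.
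\end{proof}

\subsection{Lifting the walks}

Consider the family of boxes
\[
 \cB:=\{B_k(z,t) : 0\le k\le n,\ 0\le t<10^kM,\ z\in E_k(t)\}.
\]
Its size $K=2M\sum_{k=0}^n10^k$ does not depend on the labels.

\begin{lemma}\label{l:lift}
If all boxes of $\cB$ are retained, then the event defining $\theta(n,M,p,d)$ occurs.
\end{lemma}

\begin{proof}
The level-$n$ lift of $X_n(0),\dots,X_n(10^nM)$ is covered by the boxes of level $n$ in $\cB$. By Lemma \ref{l:nested}, each $B_{k+1}(z,s)\in\cB$ is contained in a member of $\cB$ of level $k$, namely $B_k(\lfloor z/8\rfloor,\lfloor s/10\rfloor)$. So the lift lies in $\wt A_n$. Its first point has $\ell^1$-norm $\sum_{k=1}^n8^{-k}<1$, and its last point has time coordinate $M$. It therefore meets both spheres.
\end{proof}

\subsection{Overlap of two walks}

Primes will denote objects built from an independent copy of the labels. Let $\cF_k$ be generated by the labels of both copies at levels up to $k$, and set
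\[
 S_k:=\{0\le t<10^kM : E_k(t)\cap E_k'(t)\ne\varnothing\},\qquad Y_k:=|S_k| .
\]

\begin{lemma}\label{l:overlap}
For all sufficiently large $d$, depending only on $p$,
\[
 \bfE\bigl[a^{2Y_{k+1}}\mid\cF_k\bigr]\le a^{Y_k}\qquad\text{for all }k\ge0 .
\]
\end{lemma}

\begin{proof}
Condition on $\cF_k$ and on all the primed labels. Call an integer $u\ge0$ \emph{exceptional} if $J_{k+1}(u)$ is parallel to a step of $X_k$ or $X'_k$ that begins or ends at time $u$, or equals $J'_{k+1}(u')$ for some $u'$ with $|u'-u|\le1$. At most seven values of $J_{k+1}(u)$ make $u$ exceptional. So these events are conditionally independent, each with probability at most $7/D$.

By Lemma \ref{l:nested}, the refinements of $E_k(t)$ and $E'_k(t)$ are disjoint if the two edges are disjoint. They are also disjoint if neither $t$ nor $t+1$ is exceptional. Indeed, look at the coordinates in the directions $J_{k+1}(t)$ and $J_{k+1}(t+1)$. Along the primed refinement they are multiples of $8$. At each vertex of the unprimed refinement, at least one of them is $1$ or $2$ modulo $8$.

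Each refinement has ten edges, and each $u$ is an endpoint of at most two intervals $[t,t+1]$. So $Y_{k+1}$ is at most $20$ times the number of exceptional elements of $S_k\cup(S_k+1)$, a set of size at most $2Y_k$. Consequently
\[
 \bfE\bigl[a^{2Y_{k+1}}\mid\cF_k\bigr]\le\bigl(1+7a^{40}/D\bigr)^{2Y_k}.
\]
Since $a>1$, we have $(1+7a^{40}/D)^2\le a$ for large $d$.
\end{proof}

At level $0$ we use the classical collision estimate for oriented walks (compare \cite{CD83}).

\begin{lemma}\label{l:top}
For all sufficiently large $d$, depending only on $p$, we have $\bfE\,a^{2Y_0}\le2a^4$.
\end{lemma}

\begin{proof}
Let $N$ be the number of times $t\ge0$ with $X_0(t)=X'_0(t)$. The coordinates of $X_0(t)$ and of $X_0'(t)$ sum to $t$, so the two walks can share a vertex only at equal times. Hence $Y_0\le2N$. By the Markov property, $\bfP(N\ge j)=r^{j-1}$ for $j\ge1$, where
\[
 r:=\bfP(N\ge2)\le\sum_{t\ge1}\max_z\bfP(X_0(t)=z).
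\]
The $t$th term is at most $1/D$, by conditioning on $X_0(t-1)$. It is also at most $Ct^{-3/2}$ for a universal $C$. To see this, sum the first $D$ coordinates in four equal groups. The result is multinomial with $t$ trials and four equally likely outcomes, and its largest atom is $O(t^{-3/2})$ by Stirling's formula. By dominated convergence, $r\to0$ as $d\to\infty$. Once $ra^4\le\frac12$,
\[
 \bfE\,a^{2Y_0}\le\sum_{j\ge1}r^{j-1}a^{4j}\le2a^4.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:8x10}}

Take $d$ large enough for Lemmas \ref{l:overlap} and \ref{l:top}. By the first of these, $a^{Y_0+\dots+Y_{k-1}+2Y_k}$ is a supermartingale in $k$. Since $|\cB\cap\cB'|\le2(Y_0+\dots+Y_n)$,
\[
 \bfE\,p^{-|\cB\cap\cB'|}\le\bfE\,a^{Y_0+\dots+Y_n}\le\bfE\,a^{2Y_0}\le2p^{-8}.
\]
For a fixed configuration, let $W$ be the $\bfP$-probability that all boxes of $\cB$ are retained. Averaging over configurations gives $\E W=p^K$ and $\E W^2=p^{2K}\,\bfE\,p^{-|\cB\cap\cB'|}$. By Lemma \ref{l:lift} and Cauchy--Schwarz,
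\[
 \theta(n,M,p,d)\ge\P(W>0)\ge\frac{(\E W)^2}{\E W^2}\ge\frac{p^8}2 .
\]
This proves the theorem.\qed

\begin{thebibliography}{CCD88}

\bibitem[AB99]{AB99}
M.~Aizenman and A.~Burchard.
H\"older regularity and dimension bounds for random curves.
\emph{Duke Math. J.} 99 (1999), 419--453.

\bibitem[BJJ+21]{BJJ21}
Z.~Buczolich, E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, T.~Keleti and T.~P\"oyht\"ari.
Fractal percolation is unrectifiable.
\emph{Adv. Math.} 390 (2021). arXiv:1910.11796.

\bibitem[Buc26]{Buc26}
Z.~Buczolich.
Purely unrectifiable sets, fractal percolation and graphs of functions.
arXiv:2606.15745 (2026).

\bibitem[CCD88]{CCD88}
J.~T.~Chayes, L.~Chayes and R.~Durrett.
Connectivity properties of Mandelbrot's percolation process.
\emph{Probab. Theory Related Fields} 77 (1988), 307--324.

\bibitem[CD83]{CD83}
J.~T.~Cox and R.~Durrett.
Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas.
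\emph{Math. Proc. Cambridge Philos. Soc.} 93 (1983), 151--162.

\bibitem[Cha95]{Cha95}
L.~Chayes.
On the absence of directed fractal percolation.
\emph{J. Phys. A} 28 (1995), L295--L301.

\bibitem[Cha96]{Cha96}
L.~Chayes.
On the length of the shortest crossing in the super-critical phase of Mandelbrot's percolation process.
\emph{Stochastic Process. Appl.} 61 (1996), 25--43.

\bibitem[DGZ26]{DGZ}
J.~Ding, E.~Gwynne and Z.~Zhuang.
Percolation of thick points of the log-correlated Gaussian field in high dimensions.
2026. arXiv:2410.22075.

\bibitem[DZ19]{DZ19}
J.~Ding and F.~Zhang.
Liouville first passage percolation: geodesic length exponent is strictly larger than 1 at high temperatures.
\emph{Probab. Theory Related Fields} 174 (2019), 335--367.

\bibitem[GGJ26]{GGJ26}
S.~Ganguly, V.~Ginsburg and K.~Jing.
Directed fractal percolation and non-Lipschitz variants.
arXiv:2610.12366 (2026).

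\bibitem[GGN26]{GGN}
S.~Ganguly, V.~Ginsburg and K.~Nam.
Last passage percolation in hierarchical environments. 2026.

\bibitem[Jon90]{Jon90}
P.~W.~Jones.
Rectifiable sets and the traveling salesman problem.
\emph{Invent. Math.} 102 (1990), 1--15.

\bibitem[Man74]{Man74}
B.~B.~Mandelbrot.
Intermittent turbulence in self-similar cascades: divergence of high moments and dimension of the carrier.
\emph{J. Fluid Mech.} 62 (1974), 331--358.

\bibitem[NTV01]{NTV01}
F.~Nazarov, S.~Treil and A.~Volberg.
Bellman function in stochastic control and harmonic analysis.
\emph{Oper. Theory Adv. Appl.} 129 (2001), 393--423.

\bibitem[Orz98]{Orz98}
M.~E.~Orzechowski.
A lower bound on the box-counting dimension of crossings in fractal percolation.
\emph{Stochastic Process. Appl.} 74 (1998), 53--65.

\end{thebibliography}

\end{document}
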